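\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=24mm,bottom=24mm,left=26mm,right=26mm]{geometry}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\KBS}{KBS}
\DeclareMathOperator{\End}{End}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ty}{\widetilde{\mathbf{y}}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\allowdisplaybreaks[3]

\begin{document}
\baselineskip 16pt
\parskip 6pt

\title[DAHA Representation of the Genus-Two Skein Algebra]
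{DAHA Representation of the Genus-Two Skein Algebra: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Hikami's theorem that certain $q$-difference
  operators of Macdonald and Askey--Wilson type represent the Kauffman
  bracket skein algebra of the closed genus-two surface. The operators are
  derived from the action on the skein module of a handlebody, by means of
  the skein relation between two curves that meet once. The proof uses no
  presentation of the skein algebra, no recoupling theory, and no identities
  for orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The skein algebras of the once-punctured torus and of the $4$-punctured
sphere~\cite{BP} act on symmetric Laurent polynomials through the double
affine Hecke algebras (DAHAs) of types $A_1$ and $C^\vee C_1$. Hikami glued
these actions into a representation of the skein algebra of the genus-two
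surface $\Sigma_{2,0}$ by explicit $q$-difference operators in three
variables~\cite[Theorem~5.2]{Hik19}. This theorem underlies his DAHA
polynomial of double-torus knots and his generalized DAHA~\cite{Hik24}.

The original proof finds the operators from an ansatz and verifies a list of
skein relations by long calculations, most of which are omitted. As noted
in~\cite{Sar}, the list is not shown to be complete. The known presentations
are large, with fifteen generators (\cite{Art,Chen}; see the account
in~\cite{Sar}).

Presentations can be avoided by letting the skein algebra act on the skein
module of a handlebody. The usual method takes a basis of colored trivalent
graphs, built from Jones--Wenzl idempotents, and computes with the fusion
rules of~\cite{MV}; see~\cite{MP}. In this way Cooke and Samuelson~\cite{CS}
determined the action in genus two, decomposed the module into polynomial
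representations of rank-one DAHAs, and related it to the operators
of~\cite{AS}. Detcherry and Santharoubane~\cite{DS} interpolated such matrix
coefficients in the colors, and so embedded skein algebras into localized
quantum tori. Hikami~\cite{Hik25} matched his operators with the formulas
of~\cite{CS}, using connection formulas and shift operators for the
Askey--Wilson polynomials.

Our aim is a short and self-contained proof of the theorem, for the skein
algebra as defined topologically. From the works just mentioned we take the
idea of acting on a handlebody and then interpolating. What is new is the
computation of the action. The skein module is a polynomial ring, and we
diagonalize only the separating curve on it. In a suitable basis the two
cubic relations between curves that meet once become very simple. One says
that the matrix of the curve joining the two handles has the form
$uE+u^{-1}F$, and the other says that $E$ and $F$ satisfy the $q$-oscillator
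relation. The Askey--Wilson operator can be read off from these two facts,
already factorized. Apart from standard facts on mapping class groups, the
only result we import is the basis of multicurves for a thickened surface.

Section~\ref{sec:torus} treats two curves that meet once.
Section~\ref{sec:handlebody} determines the action on the handlebody. In
Section~\ref{sec:surface} we pass to difference operators and arrive at
Hikami's theorem, Theorem~\ref{thm:main}. We first fix the notation.

\subsection{Preliminaries}
Until the proof of Theorem~\ref{thm:main}, $A$ is an indeterminate and the
ground field is $\Bbbk=\mathbb{C}(A)$. The skein module $\KBS_A(N)$ of an
oriented $3$-manifold $N$ is spanned by the isotopy classes of framed links,
modulo the Kauffman relations: a crossing is the sum of its two smoothings
with weights $A$ and $A^{-1}$, and a trivial loop equals $-A^2-A^{-2}$. For an
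oriented surface $\Sigma$, the skein module of the thickened surface is an
algebra $\KBS_A(\Sigma)$, in which $\ba\bb$ is $\ba$ stacked over $\bb$. The
isotopy classes of multicurves without trivial components form a basis of
this algebra~\cite{Prz}. The algebra $\KBS_A(\partial N)$ acts on $\KBS_A(N)$
by attaching a collar.

We put
\begin{gather*}
  p=q^{\frac12}=A^{-2},\qquad \sh(z)=z-z^{-1},\qquad \ch(z)=z+z^{-1},\\
  [a,b]_A=\frac{A\,ab-A^{-1}ba}{A^2-A^{-2}} .
\end{gather*}
The variables $x_u,x_d$ of~\cite{Hik19} are called $u,v$ here. The operators
$\eth,\eth_u,\eth_v$ are the substitutions $x\mapsto qx$, $u\mapsto pu$,
$v\mapsto pv$, and
\[
  R=\Bbbk[\ch(u),\ch(v)]\subset\F=\Bbbk(u,v).
\]

\begin{lemma}\label{lem:independent}
  If a finite sum $\sum f_{ij}\,\eth_u^i\,\eth_v^j$ with $f_{ij}\in\F$
  annihilates $R$, then all $f_{ij}$ are zero.
\end{lemma}

\begin{proof}
  The $\eth_u^i\eth_v^j$ are distinct ring homomorphisms $R\to\F$, so they are
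  linearly independent by Dedekind's lemma.
\end{proof}

\section{Once-Punctured Torus}\label{sec:torus}

\subsection{Skein Relations}
Let $\ba$ and $\bb$ be simple closed curves that cross exactly once. Smoothing
the crossing gives
\[
  \ba\bb=A\,\T_\ba(\bb)+A^{-1}\T_\ba^{-1}(\bb),\qquad
  \bb\ba=A^{-1}\T_\ba(\bb)+A\,\T_\ba^{-1}(\bb),
\]
where $\T_\ba$ is the Dehn twist about $\ba$, with the handedness fixed by
these formulas. Hence
\begin{equation}\label{twist}
  \T_\ba(\bb)=[\ba,\bb]_A,\qquad \T_\ba^{-1}(\bb)=[\bb,\ba]_A .
\end{equation}
Composing the twist with its inverse, we get
\begin{equation}\label{return}
  [\ba,[\bb,\ba]_A]_A=[[\ba,\bb]_A,\ba]_A=\bb ,
\end{equation}
which expands to the cubic relation
\begin{equation}\label{cubic}
  \ba^2\bb-\ch(p)\,\ba\bb\ba+\bb\ba^2=-\sh(p)^2\,\bb .
\end{equation}
A neighborhood of $\ba\cup\bb$ is a once-punctured torus. Its boundary $\bc$
appears on smoothing the two crossings of the twisted curves:
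\begin{equation}\label{boundary}
  \T_\ba^{-1}(\bb)\,\T_\ba(\bb)=\bc+A^2\ba^2+A^{-2}\bb^2-A^2-A^{-2}.
\end{equation}
All of these relations are well known; see~\cite{BP}.

\subsection{Macdonald Operator}
For $t\in\Bbbk^\times$, the Macdonald operator of type $A_1$ is
\[
  D_t=\frac{\sh(tu)}{\sh(u)}\,\eth_u+\frac{\sh(t^{-1}u)}{\sh(u)}\,\eth_u^{-1}.
\]

\begin{lemma}\label{lem:Macdonald}
  Let $\bb$ be a $\Bbbk[\ch(v)]$-linear operator on $R$ that
  satisfies~\eqref{cubic}, with $\ba$ the multiplication by $\ch(u)$. If
  $\bb(1)=\ch(t)$ and $\bb(\ch(u))=\ch(pt)\ch(u)$, then $\bb=D_t$.
\end{lemma}

\begin{proof}
  The operator $D_t$ takes the same two values. It also
  satisfies~\eqref{cubic}, because
  \[
    \ch(u)^2-\ch(p)\ch(u)\ch(p^{\pm1}u)+\ch(p^{\pm1}u)^2=-\sh(p)^2 .
  \]
  Finally, \eqref{cubic} determines the value on $\ch(u)^{i+2}$ from the
  values on $\ch(u)^{i+1}$ and $\ch(u)^i$.
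\end{proof}

\section{Genus-Two Handlebody}\label{sec:handlebody}

\subsection{Curves on the Boundary}
Let $P$ be a round disk with two round holes centered on its vertical axis,
one on each side of the horizontal diameter $s$. The axis meets $P$ in three
arcs $s_u,\widetilde s,s_d$, from top to bottom. We put $H=P\times[-1,1]$ and
$\Sigma_{2,0}=\partial H$. The seven curves of~\cite[Fig.~6]{Hik19} are
realized as follows.
\begin{itemize}
\item $\bx_u,\bx_d,\by$ are the upper, lower and outer boundary circles of
  $P\times\{0\}$.
\item $\by_u,\by_d,\ty,\bx$ are the meridians $\partial(r\times[-1,1])$ for
  $r=s_u,s_d,\widetilde s,s$.
\end{itemize}
In the cyclic sequence
\begin{equation}\label{hexagon}
  \bx_u,\ \by_u,\ \by,\ \by_d,\ \bx_d,\ \ty
\end{equation}
neighbors cross once, and all other pairs are disjoint. The separating curve
$\bx$ is disjoint from $\bx_u,\by_u,\bx_d,\by_d$.

The next lemma is a case of a theorem of Santharoubane~\cite{San}. We include
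the argument.

\begin{lemma}\label{lem:generate}
  The curves $\bx_u,\by_u,\by,\by_d,\bx_d$ generate $\KBS_A(\Sigma_{2,0})$.
  This holds over any ground ring in which $A^2-A^{-2}$ is invertible.
\end{lemma}

\begin{proof}
  The twists about these five curves generate the mapping class
  group~\cite[\S4.4]{FM}. By~\eqref{twist}, the subalgebra generated by the
  curves is invariant under this group, so it contains every non-separating
  curve. An essential separating curve bounds a once-punctured torus, and
  lies in the subalgebra by~\eqref{boundary}. A multicurve is the product of
  its components.
\end{proof}

\subsection{Skein Module}
Every non-trivial simple closed curve in $P$ is parallel to a boundary circle.
Therefore $V=\KBS_A(H)$ is a polynomial ring in three variables. We write
\[
  V=R[Y],
\]
where $\bx_u,\bx_d,\by$ act as multiplication by $\ch(u),\ch(v),Y$. The word
degree will refer to $Y$. A crossingless diagram of degree $n$ meets $s_u$ at
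least $n$ times, and meets $s$ at least $2n$ times.

We need a familiar eigenvalue (compare~\cite[Ch.~14]{Lic}), which also follows
from~\eqref{cubic}.

\begin{lemma}\label{lem:meridian}
  Let a crossingless diagram $L$ cross the arc $r\in\{s_u,s_d,s\}$ in $n$
  points. Then the meridian over $r$ sends $L$ to $-\ch(p^{n+1})\,L$ plus a
  combination of crossingless diagrams that meet $r$ at most $n-2$ times.
\end{lemma}

\begin{proof}
  The meridian is a loop around $n$ parallel strands. Smoothing its crossings
  gives the identity tangle, with a coefficient $d_n$ that depends only on
  $n$, and tangles with at most $n-2$ through strands. Directly,
  $d_0=-\ch(p)$ and $d_1=-\ch(p^2)$. In particular $\by_u\cdot Y^n=d_nY^n$
  modulo lower degrees. Apply~\eqref{cubic} with $(\ba,\bb)=(\by,\by_u)$ to
  $Y^n$. The coefficient of $Y^{n+2}$ gives $d_n-\ch(p)\,d_{n+1}+d_{n+2}=0$,
  so $d_n=-\ch(p^{n+1})$.
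\end{proof}

We set $\xi_n=-p^{2n+1}$ for $n\in\mathbb{Z}$. The following decomposition was
obtained in~\cite[Theorem~2]{CS} from the fusion rules.

\begin{prop}\label{prop:decompose}
  We have $V=\bigoplus_{n\ge0}R\,w_n$, where $w_n$ is monic of degree $n$ and
  \[
    \bx\cdot fw_n=\ch(\xi_n)\,fw_n,\qquad
    \by_u\cdot fw_n=-(D_{p^{n+1}}f)\,w_n\qquad(f\in R).
  \]
  The curve $\by_d$ acts in the same way in the variable $v$.
\end{prop}

\begin{proof}
  The curve $\bx$ commutes with $\bx_u$ and $\bx_d$, so it acts $R$-linearly.
  By Lemma~\ref{lem:meridian} it is triangular in the basis $Y^n$. The
  diagonal entries $\ch(\xi_n)$ are distinct elements of $\Bbbk$. Hence the
  eigenspaces are of the form $R\,w_n$, with $w_n$ monic of degree $n$.

  The curve $\by_u$ commutes with $\bx$ and $\bx_d$, so it acts
  $\Bbbk[\ch(v)]$-linearly on each $R\,w_n$. This action can be read off
  modulo degrees less than $n$. Lemma~\ref{lem:meridian}, applied to $Y^n$ and
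  $\ch(u)Y^n$, then shows that $\by_u$ multiplies $w_n$ by $-\ch(p^{n+1})$ and
  $\ch(u)\,w_n$ by $-\ch(p^{n+2})$. Now apply Lemma~\ref{lem:Macdonald} to
  $-\by_u$. The case of $\by_d$ is identical.
\end{proof}

\subsection{Gluing the Two Handles}
In the basis $w_n$, the curves $\by,\by_u,\by_d$ are column-finite matrices
whose entries are difference operators in $u$ and $v$. By
Lemma~\ref{lem:independent}, the relations~\eqref{cubic} hold for these
matrices. We may therefore let them act on $\bigoplus_n\F\,w_n$, and compare
coefficients of powers of $\eth_u$ in the relations.

We change the basis so that the coefficient of $\eth_u$ in $\by_u$ becomes
constant. Put
\begin{equation}\label{basis}
  e_n=\frac{w_n}{\sigma_0\,\sigma_1\cdots\sigma_n},\qquad
  \sigma_j=\sh(p^ju)\sh(p^jv)\quad(j\in\mathbb{Z}).
\end{equation}
Then Proposition~\ref{prop:decompose} reads
\begin{equation}\label{yu}
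  \by_u\cdot fe_n=-\left\{\eth_uf
    +\frac{\sh(p^nu)\sh(p^{-n-1}u)}{\sh(u)\sh(p^{-1}u)}\,\eth_u^{-1}f\right\}e_n ,
\end{equation}
and likewise for $\by_d$. The next proposition is the main step.

\begin{prop}\label{prop:y}
  For $n\ge0$ we have
  \begin{equation}\label{three-term}
    \by\cdot e_n=\sigma_{n+1}\,e_{n+1}+b_n\ch(u)\ch(v)\,e_n
    +c_n\,\sigma_{-n}\,e_{n-1},
  \end{equation}
  where
  \begin{equation}\label{bc}
    b_n=\frac{-2}{\ch(p^n)\ch(p^{n+1})},\qquad
    c_n=\frac{\sh(p^n)^2}{\ch(p^n)^2\sh(p^{2n-1})\sh(p^{2n+1})} .
  \end{equation}
\end{prop}

\begin{proof}
  Write $Yw_n=w_{n+1}+\sum_{m\le n}g_{mn}w_m$ with $g_{mn}\in R$. Let $M(u)$ be
  the matrix of $\by$ in the basis $e_n$, the variable $v$ being suppressed.
  Then $M_{n+1,n}=\sigma_{n+1}$, and
  \begin{equation}\label{g}
    g_{mn}=M_{mn}\,\sigma_{m+1}\cdots\sigma_n\qquad(m\le n).
  \end{equation}

  \emph{The first cubic relation.} In~\eqref{cubic} with
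  $(\ba,\bb)=(\by_u,\by)$, the coefficient of $\eth_u^2$ gives
  \[
    M(p^2u)-\ch(p)\,M(pu)+M(u)=0 .
  \]
  The left side multiplies the Laurent coefficient of $u^j$ at $u=0$ by
  $(p^j-p)(p^j-p^{-1})$. Hence
  \begin{equation}\label{EF}
    M(u)=uE+u^{-1}F
  \end{equation}
  with $E$ and $F$ independent of $u$.

  Now use the invariance of $g_{mn}$ under $u\mapsto u^{-1}$. It shows that
  $M_{nn}$ is proportional to $\ch(u)$. For $m<j\le n$, the function $g_{mn}$
  vanishes at $u=p^{-j}$ by~\eqref{g} and~\eqref{EF}, hence also at $u=p^j$.
  The product $\sigma_{m+1}\cdots\sigma_n$ is non-zero there, so
  $M_{mn}(p^j)=0$. By~\eqref{EF}, $M_{n-1,n}$ is proportional to
  $\sh(p^{-n}u)$, and $M_{mn}=0$ for $m\le n-2$. The same argument applies to
  $v$. This proves~\eqref{three-term} for some $b_n,c_n\in\Bbbk$, where
  $c_0=0$.

  \emph{The second cubic relation.} In~\eqref{cubic} with
  $(\ba,\bb)=(\by,\by_u)$, the coefficient of $\eth_u$ gives
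  \[
    M(u)^2-\ch(p)\,M(u)M(pu)+M(pu)^2=-\sh(p)^2 .
  \]
  When we insert~\eqref{EF}, the terms in $E^2$ and $F^2$ cancel, leaving the
  $q$-oscillator relation
  \begin{equation}\label{oscillator}
    p\,FE-p^{-1}EF=\sh(p).
  \end{equation}
  By~\eqref{three-term},
  \begin{align*}
    Ee_n&=p^{n+1}\sh(p^{n+1}v)\,e_{n+1}+b_n\ch(v)\,e_n
          +p^{-n}c_n\sh(p^{-n}v)\,e_{n-1},\\
    Fe_n&=-p^{-n-1}\sh(p^{n+1}v)\,e_{n+1}+b_n\ch(v)\,e_n
          -p^{n}c_n\sh(p^{-n}v)\,e_{n-1}.
  \end{align*}
  Take the $(n+1,n)$ entry of~\eqref{oscillator}, and also the $(n,n)$ entry
  at $v=p^n$, where the terms containing $c_n$ vanish. We obtain
  \begin{gather*}
    \ch(p^{n+2})\,b_{n+1}=\ch(p^n)\,b_n,\\
    \ch(p^n)^2\,b_n^2+\sh(p^{2n+1})\sh(p^{2n+3})\,c_{n+1}=1 .
  \end{gather*}
  These give~\eqref{bc} once we know that $b_0=1/\delta$, where
  $\delta=-\ch(p)$ is the value of the trivial loop.

  \emph{The initial value.} Filling the holes of $P$ embeds $H$ in a ball. The
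  Kauffman bracket in the ball is the map $\langle\,\cdot\,\rangle:V\to\Bbbk$
  that substitutes $\delta$ for $\ch(u)$, $\ch(v)$ and $Y$. The curve $\bx$
  lies on the boundary of the ball, so
  $\langle\bx\cdot w\rangle=\delta\langle w\rangle$ for all $w\in V$. Since
  $\ch(\xi_1)\ne\delta$, we get $\langle w_1\rangle=0$. As
  $w_1=Y-b_0\ch(u)\ch(v)$, this means $\delta=b_0\,\delta^2$.
\end{proof}

\section{Genus-Two Surface}\label{sec:surface}

\subsection{Difference Operators}
Let $\D$ be the algebra of finite sums of terms
$f\,\eth^l\,\eth_u^i\,\eth_v^j$ with $f\in\F(x)$ and $l,i,j\in\mathbb{Z}$. Put
$\eta=\mathrm{i}\,q^{-1/4}$, so that $\eta^2=-p^{-1}$, and
\begin{align*}
  \omega(x)&=\frac{x\,(1+px)}{p\,(1-x^2)(1-px)},&
  \psi(x)&=\frac{2x}{(1-p^{-1}x)(1-px)},\\
  \ell(x,u)&=u+pxu^{-1},&
  \beta(x)&=x^{-1}\omega(x)\,\ell(x,u)\,\ell(x,v),\\
  \mu(x,u)&=\frac{(px+u^2)(p+xu^2)}{px\,(1-u^2)},&
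  \lambda(x,u)&=\frac{(px+u^2)(p^3x+u^2)}{p^2x\,(1-u^2)} .
\end{align*}
Note that $\mu$ is a polynomial in $\ch(x)$. With $\kappa(u)=-1/(1-u^2)$, we
define
\[
  \sG_u=\kappa(u)\,\eth_u+\mu(x,u)\,\eth_u^{-1},\qquad
  \sK_u(x)=\kappa(u)\,\eth_u+\lambda(x,u)\,\eth_u^{-1},
\]
and $\sG_v$, $\sK_v(x)$ in the same way. Hikami's operators are
\begin{equation}\label{operators}
  \begin{gathered}
    \bx\mapsto\ch(x),\qquad \bx_u\mapsto\ch(u),\qquad \bx_d\mapsto\ch(v),\\
    \by_u\mapsto\eta\,\sG_u,\qquad \by_d\mapsto\eta\,\sG_v,\\
    \by\mapsto-\beta(x)\,\eth-\beta(x^{-1})\,\eth^{-1}+\psi(x)\ch(u)\ch(v),
  \end{gathered}
\end{equation}
together with
\begin{equation}\label{tilde}
  \ty\mapsto\sum_{\varepsilon=\pm1}\omega(x^\varepsilon)\,
  \sK_u(x^\varepsilon)\,\sK_v(x^\varepsilon)\,\eth^\varepsilon
  +\eta^2\,\psi(x)\,\sG_u\,\sG_v .
\end{equation}
In the notation of~\cite[\S5.2]{Hik19}, $\gamma_1=\eta\kappa$,
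$\gamma_2=\eta\mu$ and $\varphi=-\psi(x)\ch(u)\ch(v)$.

\begin{prop}\label{prop:rho}
  There is an algebra homomorphism $\rho:\KBS_A(\Sigma_{2,0})\to\D$ that takes
  the values~\eqref{operators}.
\end{prop}

\begin{proof}
  For $n\in\mathbb{Z}$, put
  $a_n=-\sh(p^n)/\bigl(\ch(p^n)\sh(p^{2n+1})\bigr)$. Substitution gives
  \begin{equation}\label{values}
    \begin{gathered}
      -\beta(\xi_n^{-1})=a_n\sigma_n,\qquad
      -\beta(\xi_{n-1})=a_{-n}\sigma_{-n},\qquad
      \psi(\xi_n)=b_n,\\
      \eta^2\mu(\xi_n,u)\,\kappa(p^{-1}u)
      =\frac{\sh(p^nu)\sh(p^{-n-1}u)}{\sh(u)\sh(p^{-1}u)} .
    \end{gathered}
  \end{equation}
  We rescale the basis by constants, $\bar e_n=e_n/(a_1\cdots a_n)$ for
  $n\ge0$. This does not affect~\eqref{yu}. Since $c_n=a_na_{-n}$ and $a_0=0$,
  it turns~\eqref{three-term} into
  \begin{equation}\label{three-term2}
    \by\cdot\bar e_n=a_{n+1}\sigma_{n+1}\,\bar e_{n+1}
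    +b_n\ch(u)\ch(v)\,\bar e_n+a_{-n}\sigma_{-n}\,\bar e_{n-1}.
  \end{equation}

  Adjoin symbols $\bar e_n$ for $n<0$, so that
  $V\subset W=\bigoplus_{n\in\mathbb{Z}}\F\,\bar e_n$. Let $\D_0\subset\D$ be
  the subalgebra of operators whose coefficients have no pole at any
  $x=\xi_n$. It contains the operators~\eqref{operators}. We let $\D_0$ act on
  $W$ by
  \begin{align*}
    g(x)*f\bar e_n&=g(\xi_n)f\,\bar e_n,&
    \eth*f\bar e_n&=f\,\bar e_{n-1},\\
    \eth_u*f\bar e_n&=-\frac{f(pu,v)}{\eta\,\kappa(u)}\,\bar e_n,&
    \eth_v*f\bar e_n&=-\frac{f(u,pv)}{\eta\,\kappa(v)}\,\bar e_n,
  \end{align*}
  where $f\in\F$, and $g\in\F(x)$ is a coefficient. These rules respect the
  commutation relations of $\D_0$, since $\xi_n=q\,\xi_{n-1}$. Comparing
  \eqref{values} with \eqref{yu} and~\eqref{three-term2}, we see that each
  operator in~\eqref{operators} acts on $V$ as the corresponding curve does.

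  An operator $h\in\D_0$ that annihilates $V$ is zero. Indeed, apply
  Lemma~\ref{lem:independent} to the $\bar e_{n-l}$-component of $h*fw_n$, for
  $f\in R$. It shows that the coefficient of $\eth^l\eth_u^i\eth_v^j$ in $h$
  vanishes at $x=\xi_{n-l}$ for every $n\ge0$, hence identically.

  So the subalgebra of $\D_0$ generated by the operators~\eqref{operators}
  embeds in $\End(V)$. By Lemma~\ref{lem:generate}, its image is the image of
  $\KBS_A(\Sigma_{2,0})$. We define $\rho$ as the action on $V$ followed by
  the inverse of this embedding.
\end{proof}

\subsection{Dehn Twists}
The remaining curve is obtained from $\by$ by four twists, as observed
in~\cite[Fig.~7]{Hik19}:
\begin{equation}\label{four-twists}
  \ty=\T_{\bx_u}\T_{\by_u}\T_{\bx_d}^{-1}\T_{\by_d}^{-1}(\by).
\end{equation}
To see this, divide $\Sigma_{2,0}$ by the half-turn about the vertical axis of
$P\times\{0\}$. The quotient is a sphere with six branch points. The
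curves~\eqref{hexagon} cover the sides $12,23,34,45,56,61$ of a hexagon, and
their Dehn twists cover the half twists about these sides~\cite[\S9.4]{FM}.
The four half twists drag the ends of the side $34$ along $4\to5\to6$ and
$3\to2\to1$. The directions are opposite and so are the signs, so both ends
travel through the same hemisphere. The result is an arc from $1$ to $6$ in
that hemisphere, which is isotopic to the side $61$.

\begin{prop}\label{prop:tilde}
  The operator $\rho(\ty)$ is given by~\eqref{tilde}.
\end{prop}

\begin{proof}
  Each twist in~\eqref{four-twists} is about a curve that crosses the curve
  being twisted once. By~\eqref{twist}, $\rho(\ty)=\Phi(\rho(\by))$, where
  \[
    \Phi(h)=\eta^2\,\bigl[\ch(u),\bigl[\sG_u,\,
    [[h,\sG_v]_A,\ch(v)]_A\bigr]_A\bigr]_A .
  \]
  We apply $\Phi$ to the three terms of $\rho(\by)$. By~\eqref{return}, it
  sends $\psi(x)\ch(u)\ch(v)$ to $\eta^2\psi(x)\,\sG_u\sG_v$.

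  Next let $\sL=\ell(x,u)\,\eth$, and abbreviate $\kappa=\kappa(u)$,
  $\lambda=\lambda(x,u)$. The definitions give
  \begin{align*}
    \sG_u\sL&=\bigl\{(pu+xu^{-1})\,\kappa\,\eth_u
      +(xu+pu^{-1})\,\lambda\,\eth_u^{-1}\bigr\}\,\eth,\\
    \sL\,\sG_u&=\bigl\{(u+pxu^{-1})\,\kappa\,\eth_u
      +(pxu+u^{-1})\,\lambda\,\eth_u^{-1}\bigr\}\,\eth,
  \end{align*}
  and therefore
  \begin{align*}
    [\sG_u,\sL]_A&=A^{-1}x\,
      \bigl\{u^{-1}\kappa\,\eth_u+u\,\lambda\,\eth_u^{-1}\bigr\}\,\eth,\\
    [\sL,\sG_u]_A&=A^{-1}
      \bigl\{u\,\kappa\,\eth_u+u^{-1}\lambda\,\eth_u^{-1}\bigr\}\,\eth .
  \end{align*}
  We have $[\ch(u),\eth_u^{\pm1}]_A=A^{-1}u^{\pm1}\eth_u^{\pm1}$ and
  $[\eth_u^{\pm1},\ch(u)]_A=A\,u^{\mp1}\eth_u^{\pm1}$, so
  \[
    [\ch(u),[\sG_u,\sL]_A]_A=px\,\sK_u(x)\,\eth,\qquad
    [[\sL,\sG_u]_A,\ch(u)]_A=\sK_u(x)\,\eth .
  \]
  Use the second identity in the variable $v$, and then the first in the
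  variable $u$. At each step the remaining factors commute with the operators
  in the brackets. We get
  \[
    \Phi\bigl(-\beta(x)\,\eth\bigr)
    =-\eta^2p\,\omega(x)\,\sK_u(x)\,\sK_v(x)\,\eth
    =\omega(x)\,\sK_u(x)\,\sK_v(x)\,\eth .
  \]
  The term in $\eth^{-1}$ follows from the automorphism $x\mapsto x^{-1}$,
  $\eth\mapsto\eth^{-1}$ of $\D$, which fixes $\sG_u$ and $\sG_v$.
\end{proof}

\subsection{Polynomial Representation}
We can now complete the proof.

\begin{theorem}[{Hikami~\cite[Theorem~5.2]{Hik19}}]\label{thm:main}
  Let $A^2=q^{-\frac12}$, where $A$ is an indeterminate or a non-zero complex
  number with $q\ne1$. The assignments~\eqref{operators} and~\eqref{tilde}
  extend to a unique representation of $\KBS_A(\Sigma_{2,0})$ by
  $q$-difference operators. It preserves the space $\F[x+x^{-1}]$ of symmetric
  Laurent polynomials in $x$.
\end{theorem}

\begin{proof}
  Uniqueness follows from Lemma~\ref{lem:generate}. For an indeterminate $A$,
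  existence is Propositions~\ref{prop:rho} and~\ref{prop:tilde}.

  Let $A_0\in\mathbb{C}^\times$ with $A_0^4\ne1$, and let $\Lambda$ be the
  localization of $\mathbb{C}[A]$ at $A_0$. The operators whose coefficients
  have no pole along $A=A_0$ form a $\Lambda$-subalgebra of $\D$, which
  contains~\eqref{operators}. By Lemma~\ref{lem:generate}, $\rho$ maps the
  skein algebra over $\Lambda$ into this subalgebra. Reduction modulo $A-A_0$
  gives the representation at $A_0$.

  For the last assertion, the only generator that needs an argument is $\by$.
  Let $f\in\F[x+x^{-1}]$. Since $\psi(x)=p\,\omega(x)+p\,\omega(x^{-1})$, we
  have $\rho(\by)f=g(x)+g(x^{-1})$ with
  \[
    g(x)=\omega(x)\bigl\{p\ch(u)\ch(v)\,f(x)
      -x^{-1}\ell(x,u)\,\ell(x,v)\,f(qx)\bigr\}.
  \]
  The expression in braces vanishes at $x=p^{-1}$. Hence $g=g_0(x)/\sh(x)$ for
  a Laurent polynomial $g_0$, and
  $\rho(\by)f=\bigl(g_0(x)-g_0(x^{-1})\bigr)/\sh(x)$ lies in $\F[x+x^{-1}]$.
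\end{proof}

\section{Concluding Remarks}

The homomorphism $\rho$ comes from an action on a skein module. Every identity
of the skein algebra therefore holds for Hikami's operators, and none has to
be checked separately. For an indeterminate $A$, the kernel of $\rho$ is that
of the action on $V$, which is zero by a theorem of L\^e (see~\cite[\S1]{DS}).

The proof also accounts for the quantum dilogarithm that serves as the gluing
function in~\cite{Hik19}. Under $x\mapsto qx$ that function is multiplied by
$u/(1+pxu^2)$, which at $x=\xi_n$ is a constant times $1/\sh(p^{n+1}u)$. Its
counterpart here is the finite product in~\eqref{basis}.

Finally, the argument that gave $\langle w_1\rangle=0$ gives
$\langle w_n\rangle=0$ for all $n>0$. The Kauffman bracket in $S^3$ of a skein
on $\Sigma_{2,0}$ thus depends only on the $\eth^0$ term of its operator at
$x=-q^{\frac12}$. This agrees with the role of the constant term
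in~\cite[Conjecture~5.5]{Hik19}. That conjecture is formulated through
automorphisms of the DAHA, and we have not treated it here.

\end{document}
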